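# Sofic shifts of non-periodic Cantor real bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Cisternino characterized the periodic Cantor real bases whose shift is sofic. We characterize soficity for every base whose orbit closure has zero entropy or countably many minimal sets. This covers all uniformly recurrent, morphic and convergent bounded bases. For an arbitrary bounded base, the same criterion is equivalent to soficity together with an entropy identity. In particular, a uniformly recurrent base with a sofic, or even coded, shift must be periodic. We also prove that the expansions of 1 determine any base of exponential growth, and that they do not determine a general Cantor base.

## 1. Introduction

A *Cantor base* is a sequence $\beta=(\beta_n)_{n\ge0}$ of reals $\beta_n>1$ with $\prod\beta_n=\infty$. Let $\sigma$ be the shift. We use the following notation.

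- $L_n(\beta)$ is the set of finite prefixes of greedy expansions of numbers in $[0,1)$ in the base $\sigma^n\beta$.
- $\Sigma_\beta$, the *$\beta$-shift* of [CC], is the one-sided subshift with language $\mathcal L(\beta)=\bigcup_nL_n(\beta)$.
- $d_n(\beta)$ is the quasi-greedy expansion of 1 in the base $\sigma^n\beta$.

Words are compared lexicographically, and $w^{-1}K=\{v:wv\in K\}$. A periodic Cantor base is an *alternate base*. It is *Parry* if all its $d_n$ are ultimately periodic.

A subshift is *sofic* if its language is regular. For $\Sigma_\beta$ this requires a finite alphabet, hence a bounded base. A subshift is *coded* if its language is the set of factors of a monoid of words under concatenation.

### Previous results

For a constant base, the shift is sofic exactly when the expansion of 1 is ultimately periodic [BM]. It is of finite type exactly when the greedy expansion of 1 is finite (see [Lo, Ch. 7]).

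The main theorem of Charlier and Cisternino [CC] states that an alternate base has a sofic shift if and only if it is Parry. Cisternino [Ci] proved a lazy analogue, also for alternate bases. Algebraic conditions for an alternate base to be Parry appear in [CCMP]. Charlier, Popoli and Rigo [CPR] study individual expansions in non-periodic bases, including automatic ones. To my knowledge, no soficity criterion was known for non-periodic real bases.

A related question is whether the list $(d_n)$ determines the base. After partial results (see [CKMP]), Šťovíček and Pelantová [ŠP] proved that two alternate bases of period $p$ with the same list are equal. They remark that the non-periodic case has not been addressed.

### New results

For a bounded Cantor base $\beta$, let $\Omega(\beta)$ be the closure of $\{\sigma^n\beta:n\ge0\}$ in the compact product space $[1,\sup_n\beta_n]^{\mathbb N}$. Let $h$ denote topological entropy, and put
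$$\lambda(\beta)=\lim_{k\to\infty}\frac1k\sup_n\log(\beta_n\cdots\beta_{n+k-1}).$$
The limit exists by subadditivity.

Call $\beta$ *thin* if $(\Omega(\beta),\sigma)$ has zero entropy **or** has at most countably many minimal subsets. Thin bases include:

- all finite-valued bases of subexponential factor complexity, such as automatic and morphic ones;
- all convergent bases;
- all *uniformly recurrent* bases, meaning those for which $\Omega(\beta)$ is minimal, whatever its entropy.

A *periodic envelope* of $\beta$ is an alternate base $\gamma\in\Omega(\beta)$ such that $d_n(\beta)\le d_n(\gamma)$ for all $n$. Consider two conditions.

**(A)** $\beta$ has a periodic envelope that is Parry.

**(B)** $\beta$ is ultimately periodic, with preperiod $m$ and least eventual period $p$, and the following holds. Put $Q_i=\bigcup_{n\equiv i\ (\mathrm{mod}\ p)}L_n(\beta)$. For every $i$ and every $w\in Q_i$ of length $m$, the greatest infinite word that begins with $w$ and has all its prefixes in $Q_i$ is ultimately periodic.

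Condition (B) concerns finitely many infinite words. For $m=0$ they are $d_0,\dots,d_{p-1}$, so (B) is then the criterion of [CC].

**Theorem 1.** *Let $\beta$ be a bounded Cantor base.*

1. *If $\beta$ is thin, then $\Sigma_\beta$ is sofic if and only if (A) or (B) holds.*
2. *If $\beta$ is thin, then $\Sigma_\beta$ is coded if and only if $\beta$ has a periodic envelope.*
3. *Without any thinness assumption, (A) or (B) holds if and only if $\Sigma_\beta$ is sofic and $h(\Sigma_\beta)=\lambda(\beta)$.*

**Corollary 2.** *Let $\beta$ be a bounded, uniformly recurrent Cantor base. Then $\Sigma_\beta$ is*

1. *coded if and only if $\beta$ is periodic;*
2. *sofic if and only if $\beta$ is periodic and Parry;*
3. *of finite type if and only if $\beta$ is constant and the greedy expansion of 1 is finite.*

For the language of a single starting position, no hypothesis on the base is needed.

**Theorem 3.** *For any Cantor base $\beta$, the language $L_0(\beta)$ is regular if and only if $\beta$ and all $d_n(\beta)$ are ultimately periodic.*

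The proofs require a uniqueness theorem in which neither base is assumed periodic. The following result contains the uniqueness theorem of [ŠP].

**Theorem 4.**

1. *If a Cantor base $\beta$ satisfies $\limsup_n(\beta_0\cdots\beta_{n-1})^{1/n}>1$, then no other Cantor base has the same list $(d_n)_{n\ge0}$.*
2. *There are two distinct Cantor bases with entries in $(1,2)$ and the same list $(d_n)_{n\ge0}$.*

Section 7 shows that the criterion of [CC], read literally, is neither necessary nor sufficient for non-periodic bases. It also shows that thinness cannot be dropped from Theorem 1(1) or (2). I do not classify the remaining bases with a sofic shift. By Theorem 1, each of them satisfies $h(\Sigma_\beta)>\lambda(\beta)$, and its orbit closure has positive entropy and uncountably many minimal sets.

## 2. Admissible words

Limits of Cantor bases may have entries equal to 1. We therefore call any $\gamma\in[1,\infty)^{\mathbb N}$ with infinite product a *base*. For any $\gamma\in[1,\infty)^{\mathbb N}$, put
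$$\ell_n=\ell_n(\gamma)=\frac1{\gamma_0\cdots\gamma_{n-1}},\qquad \operatorname{val}_\gamma(w)=\sum_k w_k\ell_{k+1}.$$
Let $L(\gamma)$ be the set of finite words $w$ over $\mathbb N$ such that
$$\operatorname{val}_{\sigma^k\gamma}(w_k\cdots w_{|w|-1})<1\qquad(0\le k<|w|).\tag{1}$$
Put $L_n(\gamma)=L(\sigma^n\gamma)$ and $\mathcal L(\gamma)=\bigcup_nL_n(\gamma)$. For Cantor bases this agrees with Section 1, because an infinite word is the greedy expansion of a number in $[0,1)$ exactly when all its tails have value less than 1 [CC, Cor. 11].

Let $\gamma$ be a base. For $R\le1$, put $L(\gamma,R)=\{w\in L(\gamma):\operatorname{val}_\gamma(w)<R\}$. This set is empty exactly when $R\le0$, and $L(\gamma,1)=L(\gamma)$. For a digit $a$, definition (1) gives
$$a^{-1}L(\gamma,R)=L\bigl(\sigma\gamma,\min\{1,\gamma_0R-a\}\bigr).\tag{2}$$
So reading a word updates a *state* $R\in(0,1]$. The allowed digits are $0,\dots,\lceil\gamma_0R\rceil-1$, and every allowed digit other than the largest leads to state 1.

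Always choosing the largest digit is the quasi-greedy algorithm. The state stays in $(0,1]$ and $\ell_n\to0$, so the output has value $R$ and infinitely many nonzero digits. Starting from state 1 in the base $\sigma^n\gamma$, the output is
$$d_n(\gamma)=t_{n,0}t_{n,1}\cdots.$$
A word of $L_n(\gamma)$ is *full* if it leads from state 1 to state 1.

**Lemma 5.** *Let $\beta,\gamma$ be bases, and write $L_n=L_n(\gamma)$.*

(a) *If $uv\in L_n$, then $u\in L_n$ and $v\in L_{n+|u|}$. Also $L_n0\subseteq L_n$ and $L_n=(0^n)^{-1}L_0$.*

(b) *If $w\in L_n$, then for all large $N$ the word $w0^N$ is full, so $(w0^N)^{-1}L_n=L_{n+|w|+N}$.*

(c) *$L(\beta)\subseteq L(\gamma)$ if and only if $d_n(\beta)\le d_n(\gamma)$ for all $n$.*

(d) *If $\sigma^{n_k}\beta\to\gamma$ and $v\in L(\gamma)$, then $v\in L_{n_k}(\beta)$ for large $k$. Hence $\mathcal L(\gamma)\subseteq\mathcal L(\beta)$.*

*Proof.* Part (a) follows from (1). For (b), reading a zero multiplies the state by the current entry of the base, with a cap at 1, and the product of the entries diverges. Part (d) holds because (1) is an open condition on the base.

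For (c), the greatest word of each length in $L_n$ is a prefix of $d_n$. Together with (a), this gives the forward implication.

The converse follows from the finite form of Parry's criterion: $w\in L_0$ if and only if each suffix $w_k\cdots w_{|w|-1}$ is at most the prefix of $d_k$ of the same length. Necessity was just observed. For sufficiency, either $w$ is a prefix of $d_0$, or $w=t_{0,0}\cdots t_{0,j-1}av$ with $a<t_{0,j}$. In the second case the prefix before $v$ is full, and $v\in L_{j+1}$ by induction on the length. ∎

Fix a base $\gamma$. For $n\le m$, let $W(n,m)$ be the number of words of length $m-n$ in $L_n$, and let $U(n,m)$ be the number of full ones. After the longest full prefix of a word, every digit is the largest allowed. Hence
$$W(n,m)\le\sum_{k=n}^mU(n,k).\tag{3}$$

Call $x\in[0,\infty)^{\mathbb N}$ a *solution* if
$$x_n=\sum_{k\ge0}t_{n,k}\,x_{n+k+1}\qquad\text{for all }n.$$
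The sequence $\ell$ is a solution.

**Lemma 6.** *Every solution $x$ is nonincreasing and satisfies*
$$U(n,m)\,x_m\le x_n\le W(n,m)\,x_m.$$

*Proof.* We first show by induction on $|v|$ that $\sum_kv_kx_{m+k+1}\le x_m$ for all $m$ and all $v\in L_m$. This is clear for prefixes of $d_m$. Otherwise $v=t_{m,0}\cdots t_{m,j-1}av'$ with $a<t_{m,j}$ and $v'\in L_{m+j+1}$. The sum is then at most
$$\sum_{k<j}t_{m,k}x_{m+k+1}+(a+1)x_{m+j+1}\le x_m.$$

Fix $n$. For $w\in L_n$, let $e$ be its continuation by largest allowed digits, and put $\nu(w)=\sum_ke_kx_{n+|w|+k+1}$. Then $\nu(w)\le x_{n+|w|}$, with equality if $w$ is full. Since $wa$ is full for $a<e_0$,
$$\nu(w)=e_0x_{n+|w|+1}+\nu(we_0)=\sum_{a=0}^{e_0}\nu(wa).$$
Thus $x_n$ is the sum of $\nu(w)$ over the words of length $m-n$ in $L_n$. This gives both inequalities. The word $0$ is full, so $x_{n+1}\le x_n$. ∎

Taking $x=\ell$ and using (3), we obtain the analogue of Rényi's classical counting estimate:
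$$U(n,m)\le\frac{\ell_n}{\ell_m}\le W(n,m)\le\sum_{k=n}^m\frac{\ell_n}{\ell_k}\le(m-n+1)\frac{\ell_n}{\ell_m}.\tag{4}$$

## 3. Uniqueness of the base

**Proof of Theorem 4(1).** We prove the statement for all bases, allowing entries equal to 1. The argument follows the classical route from a Harnack inequality to a Liouville theorem.

By hypothesis there is $\theta\in(0,1)$ such that $\theta^n/\ell_n$ is unbounded. So there are infinitely many *record times* $m$, at which this sequence is at least as large as all its earlier terms. At such a time,
$$\ell_m/\ell_k\le\theta^{m-k}\qquad(k\le m).$$
Choose $H\ge1$ with $\theta^H/(1-\theta)\le\frac12$.

Let $x$ be a solution and put $f_n=x_n/\ell_n$. Given $j$ and $n$, choose a record time $m\ge\max\{j,n+H\}$. By Lemma 6 and (4),
$$f_j\le f_m\sum_{k=j}^m\frac{\ell_m}{\ell_k}\le\frac{f_m}{1-\theta}.$$
By (3) and (4),
$$\sum_{m-H<k\le m}U(n,k)\ \ge\ \frac{\ell_n}{\ell_m}-\sum_{k=n}^{m-H}\frac{\ell_n}{\ell_k}\ \ge\ \frac{\ell_n}{2\ell_m}.$$
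Multiply this by $x_m$ and use $U(n,k)x_m\le U(n,k)x_k\le x_n$. The result is $f_m\le2Hf_n$. Hence every solution satisfies
$$\sup f\le\frac{2H}{1-\theta}\,\inf f.$$
Applied to the solution $x-(\inf f)\ell$, this inequality shows that $x$ is a multiple of $\ell$.

If $\beta'$ has the same list as $\beta$, then $\ell(\beta')$ is a solution with first term 1. So $\ell(\beta')=\ell(\beta)$ and $\beta'=\beta$. ∎

**Corollary 7.** *If $\gamma$ is a base, $p\ge1$ and $L_p(\gamma)=L_0(\gamma)$, then $\sigma^p\gamma=\gamma$.*

*Proof.* By Lemma 5(c), $d_{n+p}=d_n$ for all $n$. Choose a multiple $N$ of $p$ such that the first $N$ digits of $d_0$ have sum at least 2. Since $d_{kN}=d_0$ and $\ell$ is a nonincreasing solution, $\ell_{kN}\ge2\ell_{(k+1)N}$ for all $k$. So the result just proved applies to $\gamma$ and $\sigma^p\gamma$. ∎

**Proof of Theorem 4(2).** The construction uses the mechanism of the Stern–Stolz divergence theorem for continued fractions. Let $b_j=2^{-j-2}$, so that $\sum_{j\ge0}b_j=\frac12$. Consider the recurrence
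$$y_j=b_jy_{j+1}+y_{j+2}.\tag{5}$$

Solve it backwards from $y_J=1$, $y_{J+1}=0$. All terms lie between $0$ and $\prod(1+b_j)\le e^{1/2}$. Terms whose index has the parity of $J$ are at least 1. The other terms are at most $e^{1/2}\sum b_j=e^{1/2}/2<1$.

Take pointwise limits along a subsequence of even $J$ and along a subsequence of odd $J$. This gives bounded sequences $y,y'$ satisfying (5), with $y_0>y_1$ and $y'_0<y'_1$. In each of them every second term is at least 1, so all terms are positive by (5).

From either sequence, say $y$, define $a_j=b_0\cdots b_{j-1}y_j$. Then $a_j\to0$ and
$$a_j=a_{j+1}+N_ja_{j+2},\qquad N_j=\frac1{b_jb_{j+1}}=2^{2j+5}.$$
Put $n_j=N_0+\dots+N_{j-1}$, and define $z_{n_j+i}=a_j-ia_{j+2}$ for $0\le i\le N_j$. The sequence $z$ decreases strictly to 0, so $\beta_n=z_n/z_{n+1}$ defines a Cantor base.

For $n_j\le n<n_{j+1}$ we have
$$z_n=z_{n+1}+z_{n_{j+2}},\qquad n_{j+2}>n+1.$$
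Thus $1<\beta_n<2$. The greedy algorithm for 1 in the base $\sigma^n\beta$ has remainders $z_{n_{j+2}}/z_k<1$ for $n<k<n_{j+2}$, and then terminates. Its output is
$$1\,0^{\,n_{j+2}-n-2}\,1.$$
These words are the same for $y$ and $y'$, and the greedy expansions of 1 determine the quasi-greedy ones. The two bases differ, since $\beta_0\cdots\beta_{n_1-1}=4y_0/y_1$. ∎

## 4. Regularity and ultimate periodicity

Let $K$ be a nonempty language over a finite set of digits, closed under taking prefixes and under appending 0. Let $\max K$ be the greatest infinite word with all prefixes in $K$.

**Lemma 8.**

(a) *If $K$ is regular, then $\max K$ is ultimately periodic.*

(b) *Let $\gamma$ be a base and $R\in(0,1]$. If $\gamma$, all $d_n(\gamma)$ and $e=\max L(\gamma,R)$ are ultimately periodic, then $L(\gamma,R)$ is regular.*

*Proof.* (a) In a deterministic automaton for $K$, the next digit of $\max K$ depends only on the current state.

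(b) By (2), every nonempty left quotient has the form $L(\sigma^n\gamma,R')$. Here $R'$ is the value, in the base $\sigma^n\gamma$, of a suffix of $e$ or of some $d_k(\gamma)$. There are finitely many such bases and suffixes, hence finitely many quotients. ∎

**Proof of Theorem 3.** Suppose $L_0(\beta)$ is regular. Its quotients $L_n(\beta)=(0^n)^{-1}L_0(\beta)$ are regular, so every $d_n$ is ultimately periodic. There are finitely many quotients, so $L_{m+p}=L_m$ for some $m\ge0$ and $p\ge1$. By Corollary 7, $\sigma^m\beta$ is periodic. The converse is Lemma 8(b) with $R=1$. ∎

A language is *irreducible* if, for any two of its words $u,v$, it contains a word $uwv$.

**Proposition 9.** *If $\Sigma_\beta$ is sofic and $\beta$ is not ultimately periodic, then $\mathcal L(\beta)$ is irreducible.*

*Proof.* For $w\in\mathcal L(\beta)$, let $E(w)=\{n:w\in L_n(\beta)\}$. If all these sets are infinite, irreducibility follows from Lemma 5(b).

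Otherwise choose $w\in\mathcal L(\beta)$ with $E(w)$ of least cardinality, and fix $n\in E(w)$. Appending zeros does not change $E(w)$, so we may assume that $w$ is full in $L_n(\beta)$. Whenever $wv\in\mathcal L(\beta)$, the nonempty set $E(wv)\subseteq E(w)$ equals $E(w)$ by minimality. Therefore
$$w^{-1}\mathcal L(\beta)=w^{-1}L_n(\beta)=L_{n+|w|}(\beta).$$
This language is regular, so $\beta$ is ultimately periodic by Theorem 3. This is a contradiction. ∎

The next lemma abstracts a device from [CC]: a word that detects its own position modulo the period.

Let $G$ be a monoid of words containing a nonempty word, and let $p$ be the greatest common divisor of the lengths of its words. For $i\in\mathbb Z/p\mathbb Z$, let $P_i$ be the set of words occurring in some word of $G$ at a position congruent to $i$. Positions start at 0.

**Lemma 10.** *We have $P_{i+1}=\{w:aw\in P_i\text{ for some letter }a\}$. Moreover, there is $v\in G$ such that $v\in P_i$ implies $P_i=P_0$.*

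*Proof.* The first claim holds because any occurrence can be moved to a positive position by prefixing a nonempty word of $G$. Consequently, $P_0\subseteq P_i$ implies
$$P_0\subseteq P_i\subseteq P_{2i}\subseteq\dots\subseteq P_{pi}=P_0.$$
So for each $i$ with $P_i\ne P_0$ there is a word in $P_0\setminus P_i$. Choose $g_i\in G$ containing it at a position divisible by $p$. The concatenation $v$ of these $g_i$ has the required property. ∎

**Corollary 11.** *Let $\gamma$ be a periodic base of least period $p$. Then $\mathcal L(\gamma)$ is the set of factors of a monoid. There is a word $v$, called a* marker *of $\gamma$, such that $v\in L_j(\gamma)$ if and only if $p\mid j$.*

*Proof.* The full words of $L(\gamma)$ of length divisible by $p$ form a monoid containing $0^p$. For this monoid, $P_j=L_j(\gamma)$ by Lemma 5(a),(b). Apply Lemma 10 and Corollary 7. ∎

**Proposition 12.** *An ultimately periodic Cantor base $\beta$ has a sofic shift if and only if (B) holds.*

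*Proof.* Use the notation of (B), and put $\gamma=\sigma^m\beta$.

Suppose (B) holds. For $w\in Q_i$ of length $m$, (2) gives $w^{-1}Q_i=L(\sigma^i\gamma,R)$. Here $R$ is the largest of the finitely many states reached by $w$ in the bases $\sigma^n\beta$ with $n\equiv i$. For $w=0^m$ we have $R=1$, so $\gamma$ is Parry. By Lemma 8(b), all the languages $w^{-1}Q_i$ are regular. Hence so is $\mathcal L(\beta)=\bigcup_iQ_i$.

Conversely, suppose $\mathcal L(\beta)$ is regular, and let $v$ be a marker of $\gamma$. By Lemma 5(a),(b), a word $u$ lies in $Q_i$ if and only if
$$u0^Nv\in\mathcal L(\beta)\quad\text{for some }N\ge m\text{ with }i+|u|+N\equiv m\pmod p.$$
This condition depends only on $u^{-1}\mathcal L(\beta)$ and on $|u|\bmod p$. So $Q_i$ is regular. Lemma 8(a), applied to each $w^{-1}Q_i$, gives (B). ∎

## 5. A dichotomy for coded shifts

In this section $\beta$ is a bounded Cantor base, $\Omega=\Omega(\beta)$, and $\mathcal L(\beta)$ is the set of factors of a monoid $G$. Define $p$ and $P_i$ from $G$ as before Lemma 10.

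For a word $w$, let $K(w)$ be the set of $\gamma\in\Omega$ satisfying (1) with $\le$ in place of $<$. This set is closed, and it is nonempty when $w\in\mathcal L(\beta)$. Also
$$K(uv)\subseteq K(u)\cap\sigma^{-|u|}K(v).\tag{6}$$
Put
$$Z=\bigcap_{w\in P_0}K(w).$$

**Proposition 13.** *If $Z\neq\emptyset$, then $\beta$ has a periodic envelope.*

*Proof.* Since $1\in\mathcal L(\beta)$, some $g\in G$ contains a nonzero digit. Let $\gamma\in Z$.

*Step 1: $\gamma$ is a base, $P_0\subseteq L(\gamma)$, and $\sigma^pZ\subseteq Z$.*

From $\gamma\in K(g^k)$ we get $k\,\ell_{k|g|}(\gamma)\le1$ for all $k$. So $\gamma$ is a base.

Every $w\in P_0$ extends to a word $wug\in P_0$. The weak inequalities for $wug$ imply the strict inequalities for $w$, so $w\in L(\gamma)$.

By Lemma 10, every $w\in P_0$ also extends to a word $u'w\in P_0$ with $|u'|=p$. Then (6) gives $\sigma^p\gamma\in K(w)$.

*Step 2: $L(\gamma)=P_0$.*

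Let $v\in G$ be the word from Lemma 10, and let $w\in L(\gamma)$. Take $N$ large with $p\mid|w|+N$. By Step 1, $v\in L_{|w|+N}(\gamma)$. Lemma 5(b),(d) then gives
$$w0^Nv\in L(\gamma)\subseteq\mathcal L(\beta).$$
So $w0^Nv\in P_i$ for some $i$. Since $p\mid|w|+N$, both $w$ and $v$ lie in $P_i$. Hence $P_i=P_0$ and $w\in P_0$.

*Step 3: periodicity.*

Step 2 applies to both $\gamma$ and $\sigma^p\gamma$. So $\sigma^p\gamma=\gamma$ by Corollary 7. Taking factors in Step 2 gives $\mathcal L(\gamma)=\mathcal L(\beta)$.

*Step 4: choosing the phase.*

Since $\gamma\in\Omega$ is periodic, there are $n_k\to\infty$ with $\sigma^{n_k}\beta\to\gamma$. Pass to a subsequence with constant residue modulo $p$. After adding a constant to the $n_k$ and replacing $\gamma$ by the corresponding shift, we may assume $p\mid n_k$. This does not change $\mathcal L(\gamma)$.

Let $v'$ be a marker of this $\gamma$, and let $w\in L(\beta)$. For large $k$, Lemma 5(b),(d) gives $w0^{n_k-|w|}v'\in L(\beta)$. This word therefore lies in some $L_j(\gamma)$. Then $v'\in L_{j+n_k}(\gamma)=L_j(\gamma)$, so $\sigma^j\gamma=\gamma$ and $w\in L(\gamma)$.

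Thus $L(\beta)\subseteq L(\gamma)$, and $d_n(\beta)\le d_n(\gamma)$ for all $n$ by Lemma 5(c). Finally, $1\in L_n(\beta)\subseteq L_n(\gamma)$ shows that $\gamma_n>1$. ∎

Now suppose $Z=\emptyset$. By compactness, there are $w_1,\dots,w_s\in P_0$ with $\bigcap_iK(w_i)=\emptyset$. Necessarily $s\ge2$.

The monoid $G$ has words of every sufficiently large length divisible by $p$. Padding on both sides, we find $g_1,\dots,g_s\in G$ of a common length $N$ such that $w_i$ occurs in $g_i$ at a position independent of $i$.

Put $K_i=K(g_i)$ and $T=\sigma^N$. Every concatenation of the $g_i$ lies in $\mathcal L(\beta)$. So (6) and compactness give
$$\bigcap_{i=1}^sK_i=\emptyset,\qquad\bigcap_{k\ge0}T^{-k}K_{i_k}\ne\emptyset\quad\text{for every }(i_k)\in\{1,\dots,s\}^{\mathbb N}.\tag{7}$$

The next proof is inspired by Furstenberg's disjointness of full shifts from minimal systems [F] and by the link between independence and entropy (see [KL]).

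**Proposition 14.** *If $Z=\emptyset$, then $\beta$ is not thin.*

*Proof.* *Positive entropy.* The sets $V_i=\Omega\setminus K_i$ form an open cover. For each $\mathbf i\in\{1,\dots,s\}^n$, choose $x_{\mathbf i}\in\bigcap_{k<n}T^{-k}K_{i_k}$.

A set $\bigcap_{k<n}T^{-k}V_{j_k}$ can contain $x_{\mathbf i}$ only if $i_k\ne j_k$ for all $k$. This holds for $(s-1)^n$ indices $\mathbf i$. So at least $(s/(s-1))^n$ such sets are needed to cover $\Omega$, and
$$h(\Omega,\sigma)\ge\frac1N\log\frac s{s-1}>0.$$

*Uncountably many minimal sets.* Choose disjoint nonempty open arcs $I_1,\dots,I_s$ in $\mathbb T=\mathbb R/\mathbb Z$. For $\alpha\in\mathbb T$, let
$$J_\alpha=\{(x,t)\in\Omega\times\mathbb T:\ T^kx\in K_i\text{ whenever }k\ge0\text{ and }t+k\alpha\in I_i\}.$$
This set is closed, nonempty by (7), and forward invariant under $(x,t)\mapsto(Tx,t+\alpha)$. Let $Y$ be a minimal subset of it. Its projection $M_\alpha\subseteq\Omega$ is $T$-minimal.

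The translates $Y+u$ in the second coordinate are also minimal, so each equals $Y$ or is disjoint from it. Hence the fibres of $Y$ over $M_\alpha$ are cosets of the closed subgroup $\Gamma=\{u:Y+u=Y\}$.

If $\Gamma=\mathbb T$, then taking $k=0$ in the definition of $J_\alpha$ shows that $M_\alpha$ lies in every $K_i$. This contradicts (7). So $\Gamma$ is finite, of order $q$ say.

The formula $\phi(x)=e^{2\pi iqt}$ for $(x,t)\in Y$ now defines a function on $M_\alpha$. Its graph is compact, so it is continuous. It satisfies
$$\phi\circ T=e^{2\pi iq\alpha}\phi.$$

A fixed $T$-minimal set has only countably many eigenvalues of this kind. Indeed, unimodular eigenfunctions with distinct eigenvalues are orthonormal in the separable space $L^2(\mu)$, for any invariant probability measure $\mu$ on that set. So each $T$-minimal set equals $M_\alpha$ for only countably many $\alpha$. There are therefore uncountably many $T$-minimal sets.

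Each $T$-minimal set $M$ lies in the $\sigma$-minimal set $\bigcup_{j<N}\sigma^jM$, which contains at most $N$ sets that are $T$-minimal. So there are uncountably many $\sigma$-minimal sets. ∎

We use two standard facts [LM, §3.3 and §4.3]. The language of an irreducible sofic shift is the set of path labels of a finite, strongly connected, right-resolving labelled graph. Its entropy is $\log\rho$, where $\rho$ is the Perron eigenvalue of that graph. The language is then the set of factors of the monoid of labels of closed paths at any fixed vertex $q_0$.

**Proposition 15.** *Suppose $\mathcal L(\beta)$ is regular and irreducible, and $G$ is such a monoid of labels. If $Z=\emptyset$, then $\lambda(\beta)<h(\Sigma_\beta)$.*

*Proof.* By (7), no $L_n(\beta)$ contains all of $g_1,\dots,g_s$. Let $D$ be $N$ plus the number of vertices.

For every $n$ and every vertex $q$, some path of length $D$ from $q$ has its label outside $L_n(\beta)$. To build it, take a shortest path to $q_0$, of length $j$ say. Then follow a closed path labelled by some $g_i\notin L_{n+j}(\beta)$, and continue arbitrarily.

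Let $\xi$ be a positive right Perron eigenvector, and put $\delta=\min\xi/\max\xi$. Weight each path by the value of $\xi$ at its endpoint. The paths of length $D$ from $q$ have total weight $\rho^D\xi_q$. So those with label in $L_n(\beta)$ have total weight at most $(\rho^D-\delta)\xi_q$.

Iterating this bound with Lemma 5(a), and then using (4), we get
$$\beta_n\cdots\beta_{n+kD-1}\le W(n,n+kD)\le C(\rho^D-\delta)^k,$$
where $C$ is independent of $n$ and $k$. Hence $\lambda(\beta)\le\frac1D\log(\rho^D-\delta)<\log\rho$. ∎

## 6. Proof of the main theorem

**Proof of Theorem 1.** Suppose $\gamma$ is a periodic envelope of $\beta$. By Lemma 5(a),(c),(d),
$$\mathcal L(\beta)=\mathcal L(\gamma).\tag{8}$$
So $\Sigma_\beta$ is coded by Corollary 11. Conversely, if $\Sigma_\beta$ is coded and $\beta$ is thin, Propositions 14 and 13 give a periodic envelope. This proves part 2.

By (8) and Proposition 12, each of (A) and (B) implies that $\Sigma_\beta$ is sofic. We check that each also implies the entropy identity.

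By (4), $\lambda(\beta)\le h(\Sigma_\beta)$ always holds. For an ultimately periodic base, $\mathcal L(\beta)$ is a finite union of languages $L_n(\beta)$, so the upper bound in (4) gives equality. This covers (B). Under (A), with envelope $\gamma\in\Omega(\beta)$, it gives
$$h(\Sigma_\beta)=h(\Sigma_\gamma)=\lambda(\gamma)\le\lambda(\beta).$$

Finally, suppose $\Sigma_\beta$ is sofic, and that $\beta$ is thin or $h(\Sigma_\beta)=\lambda(\beta)$. If $\beta$ is ultimately periodic, (B) holds by Proposition 12.

Otherwise $\mathcal L(\beta)$ is irreducible by Proposition 9. Choose $G$ as in Proposition 15. Then $Z\ne\emptyset$ by Proposition 14 or 15, so Proposition 13 gives a periodic envelope $\gamma$. By (8), $\Sigma_\gamma$ is sofic, so $\gamma$ is Parry by Proposition 12. Thus (A) holds, which proves parts 1 and 3. ∎

**Proof of Corollary 2.** The base is thin. If $\Sigma_\beta$ is coded or sofic, Theorem 1 shows that $\Omega(\beta)$ contains a periodic point. By minimality, $\beta$ is periodic. Parts 1 and 2 now follow from Corollary 11 and Proposition 12.

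Suppose $\Sigma_\beta$ is of finite type. It is then sofic, so $\beta$ is periodic. Let $p$ be its least period and $v$ a marker. The words $v0^\omega$ and $0^Nv0^\omega$ lie in $\Sigma_\beta$ for all $N$. By the finite type property, so does $v0^Nv0^\omega$ for all large $N$. The marker property gives $p\mid|v|+N$ for all large $N$, so $p=1$. Part 3 now follows from the classical criterion for constant bases recalled in Section 1. ∎

## 7. Examples

For an integer base, $d_n=(\beta_n-1)(\beta_{n+1}-1)\cdots$, and $L_n$ consists of the words $w$ with $w_k<\beta_{n+k}$ for all $k$.

**A sofic shift with no $d_n$ ultimately periodic.** Let $\beta_n=2$ if $n$ is a power of 2, and $\beta_n=3$ otherwise. No $d_n$ is ultimately periodic. The constant base 3 is a periodic envelope, and $\Sigma_\beta$ is the full shift on three letters.

**A non-sofic shift with every $d_n$ ultimately periodic.** Let $(a_n)$ be the Thue–Morse sequence on $\{2,3\}$. For $a\in\{2,3\}$, the map $\psi_a(s)=(1+s)/(a+s)$ sends $[0,1]$ into $[\frac13,\frac23]$ with Lipschitz constant at most $\frac14$. Put
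$$s_n=\lim_{k\to\infty}\psi_{a_n}\circ\dots\circ\psi_{a_k}(0),\qquad\beta_n=a_n+s_{n+1}.$$
Then $\beta_ns_n=1+s_{n+1}$, so $d_n(\beta)=a_n1^\omega$ for every $n$.

The base is the image of $(a_n)$ under a continuous map commuting with the shift, so it is uniformly recurrent. It is not periodic, because $\lfloor\beta_n\rfloor=a_n$. By Corollary 2, $\Sigma_\beta$ is neither sofic nor coded.

**Thinness cannot be dropped.** Choose $\beta\in\{2,3\}^{\mathbb N}$ in which any two 3s are at distance at least 3, and which contains every finite word with this property. Then $\Sigma_\beta$ is the irreducible shift of finite type on $\{0,1,2\}$ with forbidden words $22$, $202$ and $212$. In particular it is sofic and coded.

The base is not ultimately periodic, so (B) fails. By (8) and Corollary 2(3), a periodic envelope would be constant. The only constant sequence in $\Omega(\beta)$ is $2^\omega$, whose shift does not use the digit 2. So $\beta$ has no periodic envelope, and (A) fails as well.
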